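\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{theorem}{Theorem}
\newcommand{\dic}{\vec\chi}

\title{A counting proof that (claw, $\vec C_3$)-free digraphs have unbounded dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aubian and Kuffner constructed orientations $D_N$ of the $N\times N$ rook graphs with no directed triangle, and used the Gallai--Witt theorem to show that their dichromatic number is unbounded. We give a half-page proof that uses only $2pq\le p^2+q^2$ and the Cauchy--Schwarz inequality. It also shows that the dichromatic number of $D_N$ grows polynomially in $N$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the least number of colours in a vertex colouring with no monochromatic directed cycle. Write $[N]=\{1,\dots,N\}$, and write $a_i$ for the coefficient of $2^i$ in the binary expansion of $a$. The digraph $D_N$ of Aubian and Kuffner \cite{AK} has vertex set $[N]^2$ and the following arcs, where $b\ne d$ and $a\ne c$:
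\begin{align*}
(a,b)\to(a,d)&\iff a_i=b_i, &&\text{where } i=\min\{j: b_j\ne d_j\},\\
(a,b)\to(c,b)&\iff a_i\ne b_i, &&\text{where } i=\min\{j: a_j\ne c_j\}.
\end{align*}
Thus two vertices in a common row or column are joined by exactly one arc, and there are no other arcs. This oriented graph has no induced claw $K_{1,3}$ and no directed triangle $\vec C_3$; we recall why in Section~\ref{sec:remarks}.

\subsection*{Previous results}
A conjecture of Aboulker, Charbit and Naserasr \cite{ACN} implied that, for every oriented star $F$, the oriented graphs with no $\vec C_3$ and no induced $F$ have bounded dichromatic number. Carbonero, Koerts, Moore and Spirkl \cite{CKMS} disproved this for orientations of $K_{1,5}$. Aubian and Kuffner disproved it for orientations of the claw, by showing that \emph{the family $(D_N)_{N\ge1}$ has unbounded dichromatic number} \cite[Theorem~1]{AK}.

To our knowledge, theirs is the only previous proof of this theorem. They check that the corners of every axis-parallel square form a directed $4$-cycle, and obtain a monochromatic square from the Gallai--Witt theorem \cite{Witt}, the multidimensional form of van der Waerden's theorem. The difficulty of their proof lies in that theorem, and no explicit bound is stated.

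\subsection*{What is new}
We replace the Ramsey theory by a direct count of rectangles. The proof is self-contained and gives a stronger statement about the same digraphs.

\begin{theorem}
Let $N\ge1$ and $n=\lceil\log_2N\rceil$. If $S\subseteq[N]^2$ contains no directed $4$-cycle of $D_N$, then $|S|^3\le 3^nN^4$. Consequently
\[
\dic(D_N)\ \ge\ \bigl(N^2/3^n\bigr)^{1/3}.
\]
In particular $\dic(D_{2^n})\ge(4/3)^{n/3}$, so the family $(D_N)_{N\ge1}$ has unbounded dichromatic number.
\end{theorem}

Two ingredients are known, and we prove both again. The directed $4$-cycles in case (b) below were pointed out in \cite{AK}, in a remark after Lemma~1, although only squares are used there. Inequality \eqref{eq:lower} is the standard count of $4$-cycles in a bipartite graph, which goes back to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The new step is inequality \eqref{eq:step}.

\section{Proof of the theorem}

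Call an ordered quadruple $(a,c,b,d)$ a \emph{rectangle} if $\{a,c\}\times\{b,d\}\subseteq S$. We allow $a=c$ and $b=d$. For $i\ge0$, let $R_i$ be the set of rectangles for which $2^i$ divides both $a-c$ and $b-d$. We claim that
\begin{equation}\label{eq:step}
|R_i|\le 3\,|R_{i+1}|.
\end{equation}
To see this, sort $R_i$ into four types according to the parities of $(a-c)/2^i$ and $(b-d)/2^i$.

\begin{enumerate}
\item[(a)] \emph{The rectangles of type (even, even) are exactly those of $R_{i+1}$.}

\smallskip
\item[(b)] \emph{There is no rectangle of type (odd, odd).} In such a rectangle, $a$ and $c$ first differ in bit $i$, and so do $b$ and $d$. Exchanging $b$ and $d$ if necessary, we have $a_i=b_i\ne c_i=d_i$. Then $S$ contains the directed cycle
\[
(a,b)\to(a,d)\to(c,d)\to(c,b)\to(a,b).
\]

\item[(c)] \emph{Each of the two mixed types has at most $|R_{i+1}|$ rectangles.} Fix $b\equiv d\pmod{2^{i+1}}$ and $0\le r<2^i$. Among the $x$ with $(x,b),(x,d)\in S$, suppose that $p$ are congruent to $r$ and $q$ are congruent to $r+2^i$ modulo $2^{i+1}$. Of the rectangles $(a,c,b,d)$ with $a\equiv c\equiv r\pmod{2^i}$, exactly $2pq$ have type (odd, even) and exactly $p^2+q^2$ have type (even, even). Summing $2pq\le p^2+q^2$ over $b,d,r$ gives the bound for type (odd, even). The same count with rows and columns exchanged gives it for type (even, odd).
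\end{enumerate}

This proves \eqref{eq:step}. Since $2^n\ge N$, the rectangles in $R_n$ have $a=c$ and $b=d$, so $|R_n|=|S|$. Hence
\[
|R_0|\le 3^n|S|.
\]

On the other hand, let $s(b)$ be the number of $a$ with $(a,b)\in S$, and let $m(a,c)$ be the number of $b$ with $(a,b),(c,b)\in S$. Applying Cauchy--Schwarz twice,
\begin{equation}\label{eq:lower}
|R_0|=\sum_{a,c}m(a,c)^2
\ \ge\ \frac1{N^2}\Bigl(\sum_{a,c}m(a,c)\Bigr)^2
=\frac1{N^2}\Bigl(\sum_b s(b)^2\Bigr)^2
\ \ge\ \frac{|S|^4}{N^4}.
\end{equation}
Therefore $|S|^3\le3^nN^4$. Finally, a partition of $[N]^2$ into $k$ acyclic sets has a part $S$ with $|S|\ge N^2/k$, so $k^3\ge N^2/3^n$. \qed

\section{Remarks}\label{sec:remarks}

The proof above uses nothing from this section.

\subsection*{The forbidden subgraphs}
For completeness, here is the verification from \cite{AK}. The neighbourhood of a vertex of $D_N$ is covered by two cliques, its row and its column, so there is no induced claw. Every triangle lies in one row or one column. Consider its three values of the varying coordinate, and let $i$ be the lowest bit in which they do not all agree. One value differs from both others in bit $i$. By the definition of $D_N$, the two arcs of the triangle at the corresponding vertex both leave it or both enter it. So there is no $\vec C_3$.

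\subsection*{The rate of growth}
Each row of $D_N$ is a tournament with no $\vec C_3$, and so is acyclic. Also $3^n<3N^{\log_23}$ and $(2-\log_23)/3>0.138$. With the theorem, this gives
\[
\tfrac23\,N^{0.138}\ \le\ \dic(D_N)\ \le\ N\qquad\text{for all }N\ge1.
\]

\subsection*{Comparison with the proof by squares}
The earlier proof passes through a harder statement than is needed. Given a colouring $f$ of $[3N]$, colour $(x,y)\in[N]^2$ by $f(x+2y)$. A monochromatic axis-parallel square then gives a monochromatic four-term arithmetic progression. So even the special case of the Gallai--Witt theorem used in \cite{AK} contains van der Waerden's theorem for four-term progressions and any number of colours.

Nor can squares give a polynomial bound. Behrend \cite{Behrend} constructed subsets of $[M]$ of size at least $Me^{-O(\sqrt{\log M})}$ with no three-term progression. Covering $[3N]$ by random translates of such a set gives a colouring $f$ with $e^{O(\sqrt{\log N})}=N^{o(1)}$ colours and no monochromatic three-term progression. The resulting colouring of $[N]^2$ has no monochromatic axis-parallel square.

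\end{document}
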